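\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Rmk}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title{Slow, ordinary and rapid points from M\"obius symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Slow points are usually constructed with the help of independent random variables attached to positions and scales. We show that symmetry is enough. Every non-zero random distribution whose law is covariant under M\"obius transformations has a set of slow points of full Hausdorff dimension, with no assumption of independence, mixing or integrability. Self-similarity and stationarity alone do not suffice. When correlations decay, a tail estimate at one position and one scale also gives the ordinary points, the rapid points and the asymptotic dimension of the slow points. We deduce the three types of behaviour for the magnetization field of the critical planar Ising model. The symmetry is only required of the driving noise, so the results also apply in Wiener chaoses of any order. The main tool is a mass transport on a tree of inversions.
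\end{abstract}

\section{Introduction}

The regularity of a Brownian path changes from one point to another. Khintchine's law of the iterated logarithm describes almost every point. Orey and Taylor \cite{OT} measured the set of points where the order of L\'evy's uniform modulus is reached, and Kahane \cite{Kahane} discovered points where no logarithmic correction is needed. These are the \emph{ordinary}, \emph{rapid} and \emph{slow} points. The last ones are the most delicate, because a condition has to hold at all scales at once. Perkins \cite{Perkins} computed their Hausdorff dimension. For the fractional Brownian motion, Esser and Loosveldt \cite{EL} proved that they exist, and Khoshnevisan and Lee \cite{KL1,KL2} expressed their dimension through a boundary crossing exponent.

Now take $q\ge1$ and $H_1,\dots,H_q\in(\frac12,1)$ such that $H:=H_1+\dots+H_q-q+1>\frac12$. The generalized Hermite process \cite{BT} is the multiple Wiener--It\^o integral
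\begin{equation}\label{eq:hermite}
X(t)=I_q(K_t),\qquad K_t(y)=\int_0^t\prod_{i=1}^q(s-y_i)_+^{H_i-3/2}\,ds .
\end{equation}
For $q=2$ it is the generalized Rosenblatt process, for which Daw and Loosveldt obtained the following result by wavelet methods.

\begin{Thm}[\cite{DL}]\label{thm:DL}
Let $q=2$. Almost surely,
\[
\limsup_{h\to0}\frac{|X(x+h)-X(x)|}{|h|^H\,\ell(|h|)}
\]
is positive and finite for almost every $x$ if $\ell(r)=\log\log r^{-1}$, positive and finite for a dense set of $x$ if $\ell(r)=\log r^{-1}$, and finite for a dense set of $x$ if $\ell=1$.
\end{Thm}

Thus Gaussianity is not what produces the three behaviours. What does? The constructions of slow points that we know all rest on independence: the Markov property, a series with independent Gaussian ingredients, or a localized stochastic integral. They become harder as the process moves away from Brownian motion. Positivity in the third assertion is left open in \cite{DL}, and higher orders are raised as a problem in \cite{AHL}. One might hope that self-similarity and stationarity are the real reason, but this is false, even with Gaussian tails (Remark \ref{rmk:counter}). We show that one further symmetry, the inversion, is enough.

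Let $G$ be the group of M\"obius transformations of $\R^d\cup\{\infty\}$. It is generated by the similarities and the inversion $\iota(y)=y/|y|^2$, and it contains the zooms
\[
a_{x,r}(y)=x+ry,\qquad x\in\R^d,\ r>0 .
\]
Throughout, $G$ acts on a probability space $(\Omega,\mathcal A,\PP)$ by measure-preserving maps. We set $T_gF=F\circ g^{-1}$ and assume that $g\mapsto T_gF$ is continuous in $L^2(\Omega)$ for each $F\in L^2(\Omega)$.

\begin{Def}
A \emph{size process} is a process $(N(g))_{g\in G}$ with continuous paths and values in $(0,\infty)$ such that $T_hN(g)=N(hg)$ almost surely, for all $g,h\in G$. We write $N(x,r)=N(a_{x,r})$. A point $x$ is \emph{slow} if
\[
0<\liminf_{r\to0}N(x,r)\le\limsup_{r\to0}N(x,r)<\infty .
\]
\end{Def}

One should think of $N(x,r)$ as an oscillation on the ball $B(x,r)$, divided by its natural scale. Any positive continuous process on $G$ whose law is invariant under left translations is a size process on its canonical space. Our first main result needs no other assumption.

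\begin{Thm}\label{thm:slow}
For every size process, almost surely, the slow points have Hausdorff dimension $d$ in every non-empty open subset of $\R^d$.
\end{Thm}

Two more conditions give the whole picture. The group $G$ acts on the hyperbolic half-space $\R^d\times(0,\infty)$. Let $\jp g$ be the hyperbolic cosine of the distance from $o=(0,1)$ to $go$, and let $L^2_0$ be the space of centred variables of $L^2(\Omega)$.
\begin{enumerate}
\item[\textbf{(D)}] \textbf{Decay at rate $\beta\in(0,d/2)$:} for all $F$ in a dense subset of $L^2_0$, there is $C_F$ such that $|\E[F\,T_gF]|\le C_F\jp g^{-\beta}$ for all $g\in G$.
\item[\textbf{(T)}] \textbf{Tails:} there are $p>0$ and $0<\kappa_1\le\kappa_2<\infty$ such that, as $t\to\infty$,
\[
e^{-(\kappa_2+o(1))t^p}\le\PP(N(\id)>t)\le e^{-(\kappa_1+o(1))t^p}.
\]
Moreover, $\limsup_{t\to\infty}t^{-p}\log\PP(\max_VN-\min_VN>t)$ tends to $-\infty$ as the compact neighbourhood $V$ of $\id$ shrinks to $\id$.
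\end{enumerate}
For $\theta>0$, let $\mathsf S(\theta)$ be the set of slow points with $\limsup_{r\to0}N(x,r)\le\theta$, and let
\[
\mathsf R(\theta)=\Big\{x:\ \limsup_{r\to0}\frac{N(x,r)}{(\log r^{-1})^{1/p}}\ge\theta\Big\}.
\]

\begin{Thm}\label{thm:main}
Let $N$ be a size process with $N(gk)=N(g)$ for all $k\in SO(d)$, and assume \emph{(D)} and \emph{(T)}. On an event of probability $1$, the following assertions hold for every non-empty open set $O\subseteq\R^d$.
\begin{itemize}
\item \emph{Ordinary points.} For almost every $x$,
\[
\kappa_2^{-1/p}\le\limsup_{r\to0}\frac{N(x,r)}{(\log\log r^{-1})^{1/p}}\le\kappa_1^{-1/p}.
\]
\item \emph{Rapid points.} The set $\mathsf R(\theta)$ is empty if $\kappa_1\theta^p>d$. If $\kappa_2\theta^p<2\beta$, then
\[
d-\frac{d}{2\beta}\,\kappa_2\theta^p\le\dim(\mathsf R(\theta)\cap O)\le d-\kappa_1\theta^p .
\]
\item \emph{Slow points.} As $\theta\to\infty$,
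\[
e^{-(\kappa_2+o(1))\theta^p}\le d-\dim(\mathsf S(\theta)\cap O)\le e^{-(\kappa_1+o(1))\theta^p}.
\]
\end{itemize}
\end{Thm}

Let us turn to applications. Fix $\Delta\in\R$, write $|g'|$ for the conformal factor of $g$, and set
\[
g_*f=|(g^{-1})'|^{d-\Delta}\,f\circ g^{-1}.
\]
A test function is a smooth $f$ on $\R^d$ such that $\iota_*f$ extends smoothly to $0$. A \emph{conformal field} of weight $\Delta$ is a random continuous linear form $\Phi$ on test functions, that is, a random distribution on the sphere, such that $\Phi\circ g_*$ has the law of $\Phi$ for every $g\in G$. For example, the symmetric $\alpha$-stable white noise, $0<\alpha\le2$, is a conformal field of weight $d-d/\alpha$. Let $\cB_m$ be the set of smooth functions supported in the unit ball whose differentials of order at most $m$ have norm at most $1$. We measure the local size of $\Phi$ by
\[
|\Phi|_{x,r}=\sup_{f\in\cB_m}\big|\Phi\big(r^{-d}f((\cdot-x)/r)\big)\big| .
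\]

\begin{Cor}\label{cor:field}
Let $\Phi$ be a conformal field whose restriction to $\R^d$ is almost surely non-zero. Almost surely, for every $m$ larger than the order of $\Phi$, the points $x$ such that
\begin{equation}\label{eq:fieldslow}
0<\liminf_{r\to0}r^\Delta|\Phi|_{x,r}\le\limsup_{r\to0}r^\Delta|\Phi|_{x,r}<\infty
\end{equation}
have dimension $d$ in every non-empty open set.
\end{Cor}

The next result concerns a field that is not given by a Gaussian expansion. Its global regularity exponent $-1/8$ was found in \cite{FM}.

\begin{Cor}\label{cor:ising}
Let $\Phi$ be the magnetization field of the critical Ising model in the plane, and $m=3$. Almost surely,
\[
0<\limsup_{r\to0}\frac{r^{1/8}|\Phi|_{x,r}}{\ell(r)^{1/16}}<\infty
\]
holds for almost every $x$ if $\ell(r)=\log\log r^{-1}$, and on a set of dimension $2$ in every non-empty open set if $\ell(r)=\log r^{-1}$. The points satisfying \eqref{eq:fieldslow} with $\Delta=1/8$ also have dimension $2$ in every non-empty open set. For large $\theta$, those whose upper limit is at most $\theta$ have codimension between $e^{-C\theta^{16}}$ and $e^{-c\theta^{16}}$.
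\end{Cor}

The process itself need not be covariant: it is enough that its noise is. Take $d=1$ and $\Delta=1/2$, so that $g_*$ is unitary on $L^2(\R)$, and let $g_*$ act on each variable of $L^2(\R^q)$. Put $n_b(y)=y/(1+by)$.

\begin{Cor}\label{cor:chaos}
Let $X(t)=I_q(K_t)$ be non-zero. Assume that, for some $H,\gamma\in(0,1)$, all $x,t\in\R$, $r>0$ and all small $|b|$,
\begin{equation}\label{eq:kernel}
(a_{x,r})_*K_t=r^{-H}(K_{x+rt}-K_x),\qquad\sup_{|t|\le1}\|(n_b)_*K_t-K_t\|_2\le C|b|^\gamma .
\end{equation}
These conditions hold for \eqref{eq:hermite}. Then Theorem \ref{thm:main} applies to
\[
N(x,r)=r^{-H}\max_{|h|\le r}|X(x+h)-X(x)|
\]
with every $\beta<\frac12$, with $p=2/q$ and with $\kappa_1=\kappa_2=\frac12\sigma^{-2/q}$, where $\sigma=\sup_{\|\varphi\|_2\le1}|\langle K_1,\varphi^{\otimes q}\rangle|$.
\end{Cor}

\begin{Rmk}
The first condition in \eqref{eq:kernel} expresses self-similarity and stationarity of increments. The second is one $L^2$ estimate, and it replaces the wavelet expansion. For $q=2$, Corollary \ref{cor:chaos} supplies the positivity missing from Theorem \ref{thm:DL}. Laws of the iterated logarithm in Wiener chaos go back to \cite{MO}. The exponents $\frac12$, $1$ and $\frac1{16}$ of the logarithmic corrections for the fractional Brownian motion, the Rosenblatt process and the Ising field are all instances of $1/p$.
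\end{Rmk}

The proof of Theorem \ref{thm:slow} runs as follows. We zoom towards a point by composing inversions in small spheres. An inversion is its own inverse, so the possible zooms form a tree in which each edge looks the same from its two ends. On such a tree, an invariant percolation of high density contains a thick subtree, however dependent it is. This fact comes from the mass transport method of H\"aggstr\"om \cite{Hag}, see also \cite{BLPS}. Section \ref{sec:upper} carries this out, after two first moment bounds. Section \ref{sec:lower} gives the converse estimates, which use (D). The theorems are proved in Section \ref{sec:proof} and the corollaries in Section \ref{sec:appl}.

Several other ideas are borrowed. The projective invariance of Brownian motion is due to L\'evy \cite{Levy}. Geodesics avoiding an invariant random set are studied in \cite{BJST} under assumptions of independence and positive correlation. Our slow points are analogous to the bounded geodesics of \cite{BJ,KM1}, and our treatment of ordinary points adapts the logarithm laws of \cite{Sullivan,KM2}. Lemma \ref{lem:decay} is a form of the argument of \cite{CHH}, and Proposition \ref{prop:slowlow} uses the estimate of \cite{AKS} for walks on expanders.

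Below, $\dim$ is the Hausdorff dimension and $C,c$ are positive constants that may change from line to line. The letters $U,V$ denote compact symmetric neighbourhoods of $\id$ made of orientation-preserving maps.

\section{Some facts involving the M\"obius group}\label{sec:facts}

For $b\in\R^d$, let $n_b=\iota\circ a_{b,1}\circ\iota$. This map fixes $0$, its differential there is the identity, and it sends $\infty$ to $b/|b|^2$. A M\"obius map fixing $0$ and $\infty$ is a linear similarity. Hence every $h\in G$ with $h(0)\ne\infty$ can be written as
\begin{equation}\label{eq:coord}
h=a_{h(0),|h'(0)|}\,n_b\,k,\qquad k\in O(d),\qquad|b|=\frac{|h'(0)|}{|h(\infty)-h(0)|},
\end{equation}
with $b=0$ if $h(\infty)=\infty$.

We also use the following standard facts. The Lie group $G$ is unimodular. The stabilizer $\cO$ of $o$ is compact and acts transitively on the directions at $o$. It is the isometry group of the round sphere, so that
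\begin{equation}\label{eq:w}
k_*w=w\quad\text{for }k\in\cO,\qquad\text{where }w(y)=(1+|y|^2)^{-(d-\Delta)} .
\end{equation}
Every $g$ equals $k\,a_{0,r}\,k'$ with $k,k'\in\cO$ and $r\le1$. Finally,
\begin{equation}\label{eq:size}
\jp{g^{-1}}=\jp g,\qquad\jp{gh}\le2\jp g\jp h,\qquad\jp{a_{x,r}}=\frac{1+r^2+|x|^2}{2r}.
\end{equation}

Let $M_U=|U|^{-1}\int_UT_u\,du$, the integral being taken for the Haar measure. This operator is self-adjoint. After averaging by $M_U$, the decay in (D) becomes uniform over all random variables.

\begin{Lemma}\label{lem:decay}
Assume \emph{(D)}. For every $U$ there is $C_U$ such that
\[
\|M_UT_gM_UF\|_2\le C_U\jp g^{-\beta}\|F\|_2\qquad(g\in G,\ F\in L^2_0).
\]
In particular, for $F,F'\in L^2(\Omega)$, we have $\E[F'\,T_gF]\to\E[F']\,\E[F]$ as $\jp g\to\infty$.
\end{Lemma}

\begin{proof}
Put $\psi(g)=\jp g^{-\beta}$. For $k\in\cO$, let $\alpha$ be the angle at $o$ between $g^{-1}o$ and $kho$. The hyperbolic law of cosines gives $\jp{gkh}\ge\frac12(1-\cos\alpha)\jp g\jp h$. If $k$ is uniform in $\cO$, then $\alpha$ is the angle between a fixed and a uniform point of the $d$-sphere. Since $2\beta<d$, the variable $(1-\cos\alpha)^{-\beta}$ is integrable, and
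\[
\int_\cO\psi(gkh)\,dk\le C\psi(g)\psi(h).
\]
The compact set $\cO U$ contains $U$ and is invariant under left multiplication by $\cO$. By \eqref{eq:size}, there is therefore $C_1$ such that
\begin{equation}\label{eq:split}
\frac1{|U|}\int_U\psi(guh)\,du\le\frac1{|U|}\int_{\cO U}\int_\cO\psi(gkuh)\,dk\,du\le C_1\psi(g)\psi(h).
\end{equation}

Let $S=M_UT_gM_U$. The operator $(S^*S)^n$ is an average of operators $T_v$, where the word $v$ consists of $2n$ letters $g^{\pm1}$ and $4n$ independent uniform letters of $U$. Applying \eqref{eq:split} to each of the latter, we see that the average of $\psi(v)$ is at most $C_1^{4n}\psi(g)^{2n}$. Let $F$ be a unit vector proportional to an element of the dense set in (D). Jensen's inequality for the spectral measure of $S^*S$ gives
\[
\|SF\|_2^{2n}\le\E[F\,(S^*S)^nF]\le C\,C_1^{4n}\psi(g)^{2n},
\]
where $C$ depends only on $F$. Letting $n\to\infty$ gives $\|SF\|_2\le C_1^2\psi(g)$, and the first assertion follows by density. The second follows because $M_UF\to F$ in $L^2$ as $U$ shrinks to $\id$.
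\end{proof}

\begin{Lemma}\label{lem:tails}
Assume \emph{(T)} and let $0<\eta<\kappa_1$.
\begin{enumerate}
\item For every compact $\cK\subset G$, we have $\PP(\max_\cK N>t)\le e^{-(\kappa_1-\eta)t^p}$ for large $t$.
\item There is $V$ such that $\PP(\min_VN>t)\ge e^{-(\kappa_2+\eta)t^p}$ for large $t$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $0<\delta<1$, put $D=\{\max_VN-\min_VN>\delta t\}$. Then
\begin{align*}
\PP(\max\nolimits_VN>t)&\le\PP(N(\id)>(1-\delta)t)+\PP(D),\\
\PP(\min\nolimits_VN>t)&\ge\PP(N(\id)>(1+\delta)t)-\PP(D).
\end{align*}
Choose $\delta$ small, then $V$ so small that $\PP(D)\le e^{-3\kappa_2t^p}$ for large $t$. This proves the second assertion. For the first, cover $\cK$ by finitely many sets $gV$ and use invariance.
\end{proof}

\section{Upper bounds for the size process}\label{sec:upper}

In the first two subsections we use the compact set $\cK_0=\{a_{x,r}:x\in[0,1]^d,\ e^{-1}\le r\le1\}$.

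\subsection{Rapid points}

\begin{Prop}\label{prop:rapidup}
Assume \emph{(T)}. Almost surely, for all $\theta>0$, the set $\mathsf R(\theta)$ is empty if $\kappa_1\theta^p>d$, and has dimension at most $d-\kappa_1\theta^p$ otherwise.
\end{Prop}

\begin{proof}
Fix $\theta'>0$ and $\eta>0$. For $z\in e^{-j}\Z^d$, call the cube $z+[0,e^{-j}]^d$ large if $N$ exceeds $\theta'j^{1/p}$ somewhere on $a_{z,e^{-j}}\cK_0$. If $\theta>\theta'$, each point of $\mathsf R(\theta)$ lies in large cubes of infinitely many generations $j$. By Lemma \ref{lem:tails}, the expected number of large cubes of generation $j$ meeting a given bounded set is $O(e^{js})$, where $s=d-(\kappa_1-\eta)\theta'^p$.

If $s<0$, there are almost surely finitely many such cubes in all. If $s\ge0$ and $s'>s$, the sum of their diameters to the power $s'$ is almost surely finite. It remains to let $\theta'$, $\eta$ and $s'$ range over the rationals.
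\end{proof}

\subsection{Ordinary points}

\begin{Prop}\label{prop:ordup}
Assume \emph{(T)}. For each $x$, almost surely,
\[
\limsup_{r\to0}N(x,r)(\log\log r^{-1})^{-1/p}\le\kappa_1^{-1/p}.
\]
\end{Prop}

\begin{proof}
Let $0<\kappa<\kappa_1$. By Lemma \ref{lem:tails}, the probabilities that $N$ exceeds $(\kappa^{-1}\log j)^{1/p}$ somewhere on $a_{x,e^{-j}}\cK_0$ are summable in $j$. Apply the Borel--Cantelli lemma and let $\kappa\uparrow\kappa_1$.
\end{proof}

\subsection{Slow points}

This subsection uses neither (D) nor (T). Its aim is the following estimate.

\begin{Prop}\label{prop:slowup}
There are a compact set $\cK\subset G$ and a constant $C_0$, depending only on $d$, with the following property. Let $N$ be a size process, $J$ a closed interval and $m\ge100$ an integer. On an event of probability at least $1-C_0\,\PP(N(\cK)\not\subseteq J)\log m$,
\[
\dim\{x\in[-1,2]^d:\ N(x,r)\in J\text{ for all }r\in(0,1]\}\ge d-\frac{C_0}{\log m}.
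\]
\end{Prop}

Let $\mathcal C=m^{-1}\Z^d\cap[0,1)^d$, and set
\[
n=\#\mathcal C=m^d,\qquad\rho=\frac1{400m},\qquad R=\sqrt d+1,\qquad\Lambda=\frac{R^2}\rho .
\]
For $c\in\mathcal C$, let $B_c$ be the closed ball of centre $c$ and radius $1/(4m)$, and consider the inversion
\[
s_c(y)=c+\rho\,\frac{y-c}{|y-c|^2}.
\]
Two centres $c,c'$ are \emph{far} if $|c-c'|\ge3/100$. Looking at the first coordinate, and using $0.06m+1\le m/8$, we see that at most $n/8$ centres fail to be far from a given one. A sequence $c_1,c_2,\dots$ of centres is \emph{admissible} if consecutive terms are far. We then put $g_0=\id$ and $g_i=s_{c_1}\cdots s_{c_i}$.

\begin{Lemma}\label{lem:geom}
There is a compact set $\cK\subset G$, depending only on $d$, such that each admissible sequence defines a point $x\in[-1,2]^d$ with the following properties.
\begin{enumerate}
\item For every $r\in(0,1]$, there are integers $i\ge0$ and $0\le l\le\log_2\Lambda$ such that $a_{x,r}\in g_i\,a_{c_{i+1},2^{-l}}\,\cK$.
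\item Two sequences which first differ at index $i+1$ define points at distance at least $\Lambda^{-i}/(2m)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
If $c'$ is far from $c$ and $y\in B_{c'}$, then $1/100\le|y-c|\le R$. Hence
\begin{equation}\label{eq:nest}
s_c(B_{c'})\subseteq B_c,\qquad s_c(\infty)=c\in B_c .
\end{equation}
We have $|s_c(y)-s_c(y')|=\rho|y-y'|/(|y-c|\,|y'-c|)$ and $10^4\rho\le1/4$. So, if $y,y'$ lie in balls whose centres are far from $c$,
\begin{equation}\label{eq:lip}
\Lambda^{-1}|y-y'|\le|s_c(y)-s_c(y')|\le\tfrac14|y-y'| .
\end{equation}
The compact sets $g_i(B_{c_{i+1}})$ therefore decrease to a single point $x$. Put $y_i=g_i^{-1}(x)\in B_{c_{i+1}}$. Distinct balls $B_c$ are at distance at least $1/(2m)$, so \eqref{eq:lip} gives the second property.

Let $r_i=|g_i'(y_i)|$. Then $r_0=1$ and $r_{i+1}/r_i=|s'_{c_{i+1}}(y_{i+1})|\in[\Lambda^{-1},\frac14]$. Given $r\in(0,1]$, choose $i$ with $r_{i+1}<r\le r_i$, and then $t=2^{-l}$ with $t/2<r/r_i\le t$. We have $\Lambda^{-1}\le t\le1$. The map $h=a_{c_{i+1},t}^{-1}\,g_i^{-1}\,a_{x,r}$ satisfies
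\[
|h(0)|=\frac{|y_i-c_{i+1}|}t\le100R^2,\qquad|h'(0)|=\frac r{r_it}\in[\tfrac12,1].
\]
If $i=0$, then $h(\infty)=\infty$. If $i\ge1$, applying \eqref{eq:nest} to the reversed sequence gives $g_i^{-1}(\infty)=s_{c_i}\cdots s_{c_1}(\infty)\in B_{c_i}$. Hence
\[
|h(\infty)-h(0)|=t^{-1}|g_i^{-1}(\infty)-y_i|\ge1/100 .
\]
By \eqref{eq:coord}, $h$ belongs to the compact set
\[
\cK=\{a_{z,s}\,n_b\,k:\ |z|\le100R^2,\ \tfrac12\le s\le1,\ |b|\le100,\ k\in O(d)\}.\qedhere
\]
\end{proof}

Let $\Gamma$ be the free product of $n$ groups of order two, with generators $(\gamma_c)_{c\in\mathcal C}$ and neutral element $1$. Joining $\gamma$ to each $\gamma\gamma_c$ makes it an $n$-regular tree.

\begin{Lemma}\label{lem:core}
Consider a random set of open edges whose law is invariant under left multiplication by $\Gamma$, and suppose that each edge is closed with probability at most $\varepsilon$. With probability at least $1-2\varepsilon$, the vertex $1$ belongs to a set in which every vertex has at least $n/4$ open edges leading to the same set.
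\end{Lemma}

\begin{proof}
We delete vertices in rounds. In each round, we delete all remaining vertices with fewer than $n/4$ open edges to remaining vertices. Since degrees are finite, the set of vertices that are never deleted has the required property. Let $D$ be the event that $1$ is deleted.

For neighbours $v,v'$, let $F(v,v')$ be the indicator of the event that their edge is open, $v$ is deleted in some round, and $v'$ is not deleted in an earlier round. The deletion rule gives
\[
\sum_cF(1,\gamma_c)\le\frac n4\,\one_D .
\]
On $D$, for each $c$, the edge $\{1,\gamma_c\}$ is closed or $F(1,\gamma_c)+F(\gamma_c,1)\ge1$. Left multiplication by $\gamma_c$ exchanges $1$ and $\gamma_c$, so $\E F(\gamma_c,1)=\E F(1,\gamma_c)$. Summing over $c$, we obtain
\[
n\,\PP(D)\le n\varepsilon+2\sum_c\E F(1,\gamma_c)\le n\varepsilon+\frac n2\,\PP(D).
\]
Thus $\PP(D)\le2\varepsilon$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:slowup}]
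Let $\phi:\Gamma\to G$ be the homomorphism with $\phi(\gamma_c)=s_c$. It need not be injective. Declare the edge $\{\gamma,\gamma\gamma_c\}$ open if $N$ takes its values in $J$ on all the sets
\[
\phi(\gamma)\,a_{c,2^{-l}}\,\cK\quad\text{and}\quad\phi(\gamma\gamma_c)\,a_{c,2^{-l}}\,\cK,\qquad0\le l\le\log_2\Lambda .
\]
The law of this configuration is invariant under $\Gamma$. Each edge is closed with probability at most
\[
\varepsilon=2(1+\log_2\Lambda)\,\PP(N(\cK)\not\subseteq J).
\]

Work on the event given by Lemma \ref{lem:core}. At each vertex of the set found there, at least $n/4$ open edges lead to the same set. At most $n/8$ of their labels fail to be far from the previous label. We thus obtain a tree of admissible sequences, all following open edges from $1$, in which each node has exactly $\nu=\lceil n/8\rceil$ children. By the first part of Lemma \ref{lem:geom}, the corresponding points $x$ satisfy $N(x,r)\in J$ for all $r\in(0,1]$.

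Push the uniform measure on these sequences forward to $\R^d$. By the second part of Lemma \ref{lem:geom}, a set of diameter less than $\Lambda^{-i}/(2m)$ has mass at most $\nu^{-i}$. The mass distribution principle shows that our points form a set of dimension at least
\[
\frac{\log\nu}{\log\Lambda}\ge\frac{d\log m-\log8}{\log m+\log(400R^2)}\ge d-\frac{C_0}{\log m}.\qedhere
\]
\end{proof}

\section{Lower bounds for the size process}\label{sec:lower}

We now assume (D). We first replace the event $\{N>t\}$ by an averaged variable, to which Lemma \ref{lem:decay} applies.

\begin{Lemma}\label{lem:Y}
Assume \emph{(D)} and \emph{(T)}, and let $0<\eta<\kappa_1$. There are a neighbourhood $U$ and variables $Y_t$ with values in $[0,1]$ and means $\varpi(t)$ such that:
\begin{enumerate}
\item for each $g$, almost surely, $T_gY_t>0$ implies that $N>t$ on $gU$;
\item $\varpi(t)\ge e^{-(\kappa_2+\eta)t^p}$ for large $t$;
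\item $|\Cov(T_gY_t,T_hY_s)|\le C\jp{g^{-1}h}^{-\beta}\sqrt{\varpi(t)\varpi(s)}$ for all $g,h,s,t$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Take $V$ from Lemma \ref{lem:tails} and $U$ with $U^2\subseteq V$. Let $Y_t=M_U\one_{\{\min_VN>t\}}$. If $Y_t>0$, then $N>t$ on $uV$ for some $u\in U$, and $uV\supseteq U$. This gives the first assertion. The other two follow from Lemmata \ref{lem:tails} and \ref{lem:decay}.
\end{proof}

\subsection{Ordinary points}

\begin{Prop}\label{prop:ordlow}
Assume \emph{(D)} and \emph{(T)}. For each $x$, almost surely,
\[
\limsup_{r\to0}N(x,r)(\log\log r^{-1})^{-1/p}\ge\kappa_2^{-1/p}.
\]
\end{Prop}

\begin{proof}
Let $t_j=((\kappa_2+\eta)^{-1}\log j)^{1/p}$ and $\Sigma_n=\sum_{j=2}^nT_{a_{x,e^{-j}}}Y_{t_j}$. Since $\varpi(t_j)\ge1/j$ for large $j$, we have $\E\Sigma_n\to\infty$. By \eqref{eq:size} and Lemma \ref{lem:Y},
\[
\Var\Sigma_n\le C\sum_{2\le i,j\le n}\cosh(i-j)^{-\beta}\sqrt{\varpi(t_i)\varpi(t_j)}\le C\,\E\Sigma_n .
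\]
Chebyshev's inequality shows that the non-decreasing sequence $\Sigma_n$ tends to infinity almost surely. Hence $N(x,e^{-j})>t_j$ for infinitely many $j$. Let $\eta\downarrow0$.
\end{proof}

\subsection{Rapid points}

\begin{Prop}\label{prop:rapidlow}
Assume \emph{(D)} and \emph{(T)}, and let $\kappa_2\theta^p<2\beta$. Almost surely, $\mathsf R(\theta)$ has dimension at least $d(1-\kappa_2\theta^p/(2\beta))$ in every ball.
\end{Prop}

We use the mass transference principle of Beresnevich and Velani \cite{BV} in the following form. Let $0<s<d$ and $r_i\to0$. If almost every point of $\R^d$ belongs to infinitely many balls $B(z_i,r_i^{s/d})$, then the points belonging to infinitely many balls $B(z_i,r_i)$ have dimension at least $s$ in every ball.

\begin{proof}
Choose $\eta>0$ and $\tau<1$ with $(\kappa_2+\eta)\theta^p<2\beta\tau$, and put $t_j=\theta j^{1/p}$. For fixed $x$, let
\[
W_j=\sum_{z\in e^{-j}\Z^d,\ |z-x|<e^{-j(1-\tau)}}T_{a_{z,e^{-j}}}Y_{t_j}.
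\]
The number of terms is of order $e^{j\tau d}$. By \eqref{eq:size}, $\jp{a_{z,r}^{-1}a_{z',r}}=1+|z-z'|^2/(2r^2)$. Since $2\beta<d$, Lemma \ref{lem:Y} gives
\[
\PP(W_j=0)\le\frac{\Var W_j}{(\E W_j)^2}\le\frac{Ce^{-2\beta\tau j}}{\varpi(t_j)},
\]
which is summable in $j$.

Call $(j,z)$ successful if $z\in e^{-j}\Z^d$, $|z|\le j$ and $N>t_j$ on $a_{z,e^{-j}}U$. By the Borel--Cantelli lemma and Fubini's theorem, almost surely, almost every $x$ lies in infinitely many balls $B(z,e^{-j(1-\tau)})$ with $(j,z)$ successful. There is $c>0$ such that, for a successful pair, $N(x,e^{-j})>t_j$ for all $x\in B(z,ce^{-j})$. The points lying in infinitely many of these smaller balls belong to $\mathsf R(\theta)$. The mass transference principle applies with any $0<s<d(1-\tau)$. Let $\eta\downarrow0$ and $\tau\downarrow\kappa_2\theta^p/(2\beta)$.
\end{proof}

\subsection{Slow points}

\begin{Prop}\label{prop:slowlow}
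Assume \emph{(D)}, and that $N(gk)=N(g)$ for $k\in SO(d)$. For every $V$ there is $c_V\in(0,1)$ such that, for every $t>0$, almost surely,
\[
\dim\{x:\ \limsup_{r\to0}N(x,r)<t\}\le d-c_V\,\PP(\min\nolimits_VN>t).
\]
\end{Prop}

The next lemma says that a slightly perturbed sequence of zooms stays close to an exact one.

\begin{Lemma}\label{lem:shadow}
For every $V$ there are $U$ and $\delta>0$ with the following property. Let $0<\rho\le1/4$, let $v_1,\dots,v_n\in Ua_{0,\rho}U$, and put $g_i=v_1\cdots v_i$. If $|x-g_n(0)|\le\delta(\rho/2)^n$, then for each $1\le i\le n$ there is $r_i\le1$ such that $a_{x,r_i}\in g_i\,V\,SO(d)$.
\end{Lemma}

\begin{proof}
Let $D_s$ be the closed ball of radius $s$ around $0$, and $D'_s=\iota(D_s)$. By \eqref{eq:coord}, we can choose $\delta$ such that every orientation-preserving $h$ with $h(0)\in D_\delta$, $|h'(0)|=1$ and $h(\infty)\in D'_\delta$ lies in $V\,SO(d)$. Take $U$ so small that each $u\in U$ maps $D_{\delta/2}$ into $D_\delta$ and $D_\delta$ into $D_{2\delta}$, does the same for the sets $D'$, and satisfies $2^{-1/2}\le|u'|\le2^{1/2}$ on $D_\delta$. Then
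\[
v_i(D_\delta)\subseteq D_\delta,\qquad v_i^{-1}(D'_\delta)\subseteq D'_\delta,\qquad\rho/2\le|v_i'|\le2\rho\ \text{ on }D_\delta .
\]
In particular, $g_n(D_\delta)$ contains the closed ball of radius $\delta(\rho/2)^n$ around $g_n(0)$. Hence $y_i=g_i^{-1}(x)\in D_\delta$, while $g_i^{-1}(\infty)\in D'_\delta$. Put $r_i=|g_i'(y_i)|\le1$. The map $h=g_i^{-1}a_{x,r_i}$ satisfies the three conditions above.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:slowlow}]
Take $U$ and $\delta$ from Lemma \ref{lem:shadow}. By Lemma \ref{lem:decay}, we can fix $\rho\le1/4$, independent of $t$, such that $S=M_UT_{a_{0,\rho}}M_U$ has norm at most $1/2$ on $L^2_0$. Let $A=\{\min_VN\le t\}$ and $\varpi=1-\PP(A)$. Since $S$ fixes the constants and $(\E[\one_AF])^2\le\PP(A)\|F\|_2^2$, we have
\[
\|S(\one_AF)\|_2^2\le\tfrac34(\E[\one_AF])^2+\tfrac14\|\one_AF\|_2^2\le(1-\tfrac34\varpi)\|F\|_2^2 .
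\]
Apply the operator $F\mapsto S(\one_AF)$ to the constant $1$, $n$ times in succession, and take the expectation. The result is the average of
\begin{equation}\label{eq:chain}
\PP\big(\min\nolimits_{g_iV}N\le t\text{ for }1\le i\le n\big)
\end{equation}
over $v_i=u_i\,a_{0,\rho}\,u_i'$, with $u_i,u_i'$ independent and uniform in $U$. This average is therefore at most $e^{-3\varpi n/8}$.

Let $Z=\{x:N(x,r)\le t\text{ for all }r\le1\}$ and $\delta_n=\delta(\rho/2)^n$. Suppose that $Z$ meets the closed ball of radius $\delta_n$ around $g_n(0)$. By Lemma \ref{lem:shadow} and the rotation invariance of $N$, the event in \eqref{eq:chain} occurs. The probability that $Z$ meets a ball does not depend on its centre, so $Z$ meets any given closed ball of radius $\delta_n$ with probability at most $e^{-3\varpi n/8}$.

Set $c_V=3/(8\log(2/\rho))$. Cover a bounded set by $O(\delta_n^{-d})$ such balls. The expected number of them meeting $Z$ is $O(\delta_n^{-d+c_V\varpi})$, whence $\dim Z\le d-c_V\varpi$ almost surely. The set in the statement is contained in a countable union of sets distributed as dilates of $Z$.
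\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

If $E$ is the event of Proposition \ref{prop:slowup} and $a=a_{z,s}$, the event $\{T_a\one_E=1\}$ has the same probability. On it, the same dimension bound holds for the points $x\in a([-1,2]^d)$ such that $N(x,r)\in J$ for all $r\le s$.

\begin{proof}[Proof of Theorem \ref{thm:slow}]
As $N$ is continuous and positive, $\PP(N(\cK)\not\subseteq[1/k,k])\to0$ when $k\to\infty$. Fix $m$ and rational $z,s$. Letting $k\to\infty$ in Proposition \ref{prop:slowup}, we see that almost surely the slow points in $a_{z,s}([-1,2]^d)$ have dimension at least $d-C_0/\log m$. Intersect these events over all $m$, $z$ and $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first assertion follows from Propositions \ref{prop:ordup} and \ref{prop:ordlow} and Fubini's theorem. The second follows from Propositions \ref{prop:rapidup} and \ref{prop:rapidlow}. Rational values of $\theta$ suffice there, since $\mathsf R(\theta)$ is monotone in $\theta$.

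For the third assertion, monotonicity lets us take $\theta$ to be a large integer. Fix $0<\eta<\kappa_1$. Proposition \ref{prop:slowlow} with $t=\theta+1$ and Lemma \ref{lem:tails} give
\[
d-\dim\mathsf S(\theta)\ge c_V\,e^{-(\kappa_2+\eta)(\theta+1)^p}.
\]

Conversely, let $\varepsilon=2e^{-(\kappa_1-\eta)\theta^p}$. By Lemma \ref{lem:tails}, there is $\delta>0$ such that $J=[\delta,\theta]$ satisfies $\PP(N(\cK)\not\subseteq J)\le\varepsilon$. Apply Proposition \ref{prop:slowup} with $m=\lfloor\exp(1/(2C_0\varepsilon))\rfloor$. Its event $E$ has probability at least $1/2$, and its dimension bound is at least $d-C\varepsilon$.

Fix a rational $z$ and $j_0\ge1$. Let $D$ be the event that $T_{a_{z,2^{-j}}}\one_E=0$ for all $j\ge j_0$. By Lemma \ref{lem:decay},
\[
\PP(D)\,\PP(E)=\lim_{j\to\infty}\E[\one_D\,T_{a_{z,2^{-j}}}\one_E]=0 .
\]
Thus, almost surely, every non-empty open set $O$ contains a cube in which $\mathsf S(\theta)$ has dimension at least $d-C\varepsilon$. It remains to let $\eta\downarrow0$ along a sequence.
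\end{proof}

\begin{Rmk}
Countably many size processes $N_i$ on the same space have common slow points, of full dimension. Indeed, choose $c_i>0$ with $\PP(c_i\max_V(N_i+N_i^{-1})>2^{-i})\le2^{-i}$. Then $\sum_ic_i(N_i+N_i^{-1})$ converges locally uniformly on $G$, almost surely, and Theorem \ref{thm:slow} applies to the sum.
\end{Rmk}

\section{Proof of the corollaries}\label{sec:appl}

\subsection{Conformal fields}

We work on the canonical space of $\Phi$, where $T_g\Phi(f)=\Phi(g_*f)$. The action is continuous on bounded continuous cylinder functions, hence on $L^2$.

\begin{proof}[Proof of Corollary \ref{cor:field}]
A distribution on the sphere has finite order. The event that this order is less than $m$ is invariant, so we may condition on it whenever it has positive probability. Put
\begin{equation}\label{eq:Nfield}
N(g)=\sup_{f\in\cB_m}|\Phi(g_*f)| .
\end{equation}
Then $N(x,r)=r^\Delta|\Phi|_{x,r}$ and $T_hN(g)=N(hg)$, and $N(gk)=N(g)$ for $k\in SO(d)$. The map $g\mapsto g_*f$ is locally Lipschitz into the space $C^{m-1}$ of the sphere, uniformly in $f\in\cB_m$. Hence $N$ is continuous.

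By scaling, the probability that $\Phi$ vanishes on $B(z,r)$ does not depend on $r$. Letting $r\to\infty$, we see that it equals the probability that $\Phi$ vanishes on $\R^d$, which is $0$. So $\Phi$ almost surely vanishes on no rational ball, and $N>0$ everywhere. Theorem \ref{thm:slow} applies.
\end{proof}

\subsection{The Ising magnetization field}

Here $d=2$ and $\Delta=1/8$. The field $\Phi$ is the scaling limit of the critical Ising spins in the plane, constructed in \cite{CGN1}. We use three known facts.
\begin{enumerate}
\item[\textbf{(I1)}] For bounded compactly supported $f_i$, the moment $\E\prod_{i=1}^n\Phi(f_i)$ is the integral of $\prod_if_i(z_i)$ against
\[
c^n\Big(\sum_{\mu\in\{\pm1\}^n,\ \sum_i\mu_i=0}\ \prod_{i<j}|z_i-z_j|^{\mu_i\mu_j/2}\Big)^{1/2},
\]
see \cite{CGN1,CHI}. This function is non-negative. It is multiplied by $\prod_i|g'(z_i)|^{-1/8}$ when the $z_i$ are replaced by $g(z_i)$, for $g\in G$.
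\item[\textbf{(I2)}] The variables $\Phi(f)$, $f\ge0$, are associated: increasing functions of finitely many of them have non-negative covariance. This is the FKG inequality, which passes to limits in law.
\item[\textbf{(I3)}] $\log\PP(\Phi(\one_{[0,1]^2})>t)\sim-c\,t^{16}$ as $t\to\infty$. This is proved in \cite{CGN2} with the same constant for $+$ and $-$ boundary conditions, and the field in the plane lies stochastically between these two.
\end{enumerate}

\begin{proof}[Proof of Corollary \ref{cor:ising}]
\emph{The field on the sphere.} Let $n$ be even. By (I1), $|f|\le f'$ implies $\|\Phi(f)\|_n\le\|\Phi(f')\|_n$. By (I3) and scaling, $\|\Phi(\one_Q)\|_n$ is of order $n^{1/16}$ for any fixed square $Q$. The function $w$ of \eqref{eq:w} is at most $\one_B+\iota_*\one_B$, where $B$ is the unit disc. By (I1) and dominated convergence, $\Phi(f)$ therefore extends to all $f$ with $f/w$ bounded, and
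\begin{equation}\label{eq:isingmom}
\|\Phi(f)\|_n\le Cn^{1/16}\|f/w\|_\infty .
\end{equation}
The moments of the extended process are invariant under $G$, and they determine its law by \eqref{eq:isingmom}.

A partition of unity writes each test function as $f_1+\iota_*f_2$, with $f_1,f_2$ supported in $B(0,2)$. Let $\chi$ be a smooth cut-off equal to $1$ on this disc, and let $(e_k)_{k\in\Z^2}$ be the Fourier basis of a square containing its support. Expanding $f_1$ in this basis gives
\[
|\Phi(f_1)|\le C\|f_1\|_{C^2}\Big(\sum_{k\in\Z^2}(1+|k|)^{-4}|\Phi(\chi e_k)|^2\Big)^{1/2},
\]
and likewise for $\iota_*f_2$. By \eqref{eq:isingmom} and Minkowski's inequality, $\Phi$ thus has a version which is a conformal field of order at most $2$. Its norm $\Xi$ as a linear form on $C^2$ satisfies $\|\Xi\|_n\le Cn^{1/16}$, and so $\PP(\Xi>t)\le e^{-ct^{16}}$ for large $t$.

\emph{Condition} (D). Let $F=\varphi(\Phi(f_1),\dots,\Phi(f_k))$, with $\varphi$ bounded and Lipschitz and the $f_i\ge0$ smooth and compactly supported. Such variables are dense in $L^2$. For a large constant $L$, the variable $F'=L\sum_i\Phi(f_i)$ is such that $F'+F$ and $F'-F$ are increasing functions of the $\Phi(f_i)$. As in \cite{Newman}, applying (I2) to the four pairs $(F'\pm F,\,T_gF'\pm T_gF)$ gives
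\[
|\Cov(F,T_gF)|\le\Cov(F',T_gF')\le C\,\E[\Phi(w)\Phi(g_*w)] .
\]
By \eqref{eq:w}, we may take $g=a_{0,r}$ with $r\le1$ in the last expression. The potential $\int|y-y'|^{-1/4}w(y')\,dy'$ is bounded, and $\int g_*w=r^{1/8}\int w$. Hence (D) holds with $\beta=1/8$.

The event that $\Phi$ vanishes on $\R^2$ is invariant under dilations and does not have probability $1$. By Lemma \ref{lem:decay}, it has probability $0$. So \eqref{eq:Nfield}, with $m=3$, is a size process.

\emph{Condition} (T). We have $N(\id)\le C\Xi$ and $\max_VN-\min_VN\le C\operatorname{diam}(V)\,\Xi$ for small $V$. This gives the upper bounds in (T) with $p=16$. Choose $f\in\cB_3$ with $f\ge c\one_Q$ for some square $Q$. Then $\|\Phi(f)\|_n$ is of order $n^{1/16}$. The Paley--Zygmund inequality, applied to $\Phi(f)^n$, gives $\PP(|\Phi(f)|>cn^{1/16})\ge e^{-Cn}$. This is the lower bound in (T). The corollary now follows from Theorem \ref{thm:main}.
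\end{proof}

\subsection{Wiener chaos}

Here $\Omega$ is the canonical space of the Gaussian white noise on $\R$, and $T_gI_n(f)=I_n(g_*f)$. We use the following theorem of Borell \cite{Borell}, see also \cite{Ledoux}. If $z\mapsto I_q(f_z)$ has continuous paths on a compact metric space, then
\begin{equation}\label{eq:borell}
\lim_{t\to\infty}t^{-2/q}\log\PP\big(\max_z|I_q(f_z)|>t\big)=-\frac12\Big(\sup_z\sup_{\|\varphi\|_2\le1}|\langle f_z,\varphi^{\otimes q}\rangle|\Big)^{-2/q}.
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:chaos}]
\emph{The size process.} The first condition in \eqref{eq:kernel} gives $\|K_t-K_s\|_2=C|t-s|^H$. By \eqref{eq:coord}, each $u$ near $\id$ is $a_{x,r}n_b$, with $|x|$, $|r-1|$ and $|b|$ at most $C\operatorname{dist}(u,\id)$. Hence
\begin{equation}\label{eq:holder}
\sup_{|t|\le1}\|u_*K_t-K_t\|_2\le C\operatorname{dist}(u,\id)^{\min(H,\gamma)} .
\end{equation}
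By hypercontractivity and Kolmogorov's theorem, $X^g(t)=I_q(g_*K_t)$ has a continuous version on $G\times[-1,1]$. Put $N(g)=\max_{|t|\le1}|X^g(t)|$. By \eqref{eq:kernel} and continuity, $N(x,r)$ is the quantity in the statement.

We check that $N$ vanishes nowhere. If $N(g)=0$, then \eqref{eq:kernel} gives $N(ga_{x,s})=0$ whenever $|x|+s\le1$. Choose $x\in(-1,1)$ such that $z=g(x)$ is rational, and let $k=\pm\id$ have the orientation of $g$. By \eqref{eq:coord}, $a_{z,r}^{-1}\,g\,a_{x,r/|g'(x)|}\to k$ as $r\to0$. So, for every $V$, the process $N$ has a zero in $a_{z,1/j}\,kV$ for all large $j$. For fixed $z$ and $k$, Fatou's lemma bounds the probability of this event by $\inf_V\PP(\min_VN=0)=\PP(N(\id)=0)$. The latter is $0$, because a non-zero element of a Wiener chaos has no atom \cite{Shigekawa}.

\emph{Conditions} (T) \emph{and} (D). Apply \eqref{eq:borell} to the kernels $K_t$, $|t|\le1$. By \eqref{eq:kernel}, the supremum equals $\sigma$. Applying it to the kernels $u_*K_t-K_t$ with $u\in V$, and using \eqref{eq:holder}, gives the second part of (T).

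Finite sums of variables $I_n(f)$, with $n\ge1$ and $f$ bounded and compactly supported, are dense in $L^2_0$. For such an $f$, we have $|\langle g_*f,f\rangle|\le C\langle g_*w,w\rangle^n$, where $w(y)=(1+y^2)^{-1/2}$. For $g=k\,a_{0,r}\,k'$ with $r\le1$,
\[
\langle g_*w,w\rangle=\int_\R\frac{r^{1/2}\,dy}{\sqrt{(r^2+y^2)(1+y^2)}}\le Cr^{1/2}\log(2/r).
\]
So (D) holds for every $\beta<1/2$.

\emph{The kernels} \eqref{eq:hermite}. The first condition in \eqref{eq:kernel} is a change of variables. For the second, let $|t|\le1$, let $|b|$ be small, and put $Q=[-|b|^{-1/2},|b|^{-1/2}]^q$. We have
\[
s-n_b^{-1}(y)=\frac{(1+bs)(n_b(s)-y)}{1-by}.
\]
The integrand in \eqref{eq:hermite} is non-negative, so the change of variables $s\mapsto n_b(s)$ gives $(n_b)_*K_t=(1+O(|b|^{1/2}))K_{n_b(t)}$ uniformly on $Q$. Since $|n_b(t)-t|\le2|b|$ and $H>1/2$,
\begin{equation}\label{eq:box}
\|\one_Q((n_b)_*K_t-K_t)\|_2\le C|b|^{1/2}.
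\end{equation}
For $s,s'\in[-1,1]$, the integral of $(s-y)_+^{H_i-3/2}(s'-y)_+^{H_i-3/2}$ over $y\in\R$ is $C|s-s'|^{2H_i-2}$. Over $|y|>|b|^{-1/2}$ it is at most $C|b|^{1-H_i}$. As $\sum_i(2-2H_i)<1$, we get $\|\one_{Q^c}K_t\|_2^2\le C\sum_i|b|^{1-H_i}$. Finally, $(n_b)_*$ is unitary, so \eqref{eq:box} gives
\[
\|\one_{Q^c}(n_b)_*K_t\|_2^2\le\|\one_{Q^c}K_t\|_2^2+C|b|^{1/2}.
\]
These three estimates prove \eqref{eq:kernel}.
\end{proof}

\begin{Rmk}\label{rmk:counter}
The inversion cannot be dispensed with. Let $H\in(0,1)$, let $\upsilon$ be uniform on $[0,1]$, and let $(\zeta_j)_{j\in\Z}$ be standard complex Gaussian variables, all independent. Put $\lambda_j=2^{j+\upsilon}$ and consider the Weierstrass-type series
\[
X(t)=\sum_{j\in\Z}\lambda_j^{-H}\operatorname{Re}\big(\zeta_j(e^{i\lambda_jt}-1)\big).
\]
This process is continuous, $H$-self-similar, and has stationary sub-Gaussian increments. Choose a Schwartz function $\psi$ such that $\int e^{i\xi y}\psi(y)\,dy$ equals $1$ at $\xi=1$ and vanishes for $\xi\notin(\frac12,2)$. Then, for all $x$ and $j$,
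\[
\int_\R\big(X(x+y/\lambda_j)-X(x)\big)\psi(y)\,dy=\tfrac12\lambda_j^{-H}\zeta_je^{i\lambda_jx}.
\]
The paths grow at most linearly. If $|X(x+h)-X(x)|=O(|h|^H)$ as $h\to0$ at a single point $x$, the sequence $(\zeta_j)_{j\ge0}$ is therefore bounded. This has probability $0$, so $X$ has no slow point.
\end{Rmk}

\begin{Rmk}
Our method leaves three questions open. It gives the asymptotics of $\dim\mathsf S(\theta)$ for large $\theta$, but not the value for a given $\theta$. It gives a lower bound on the oscillations at the slow points that it constructs, but not at every point. For the Ising field, $\beta$ is smaller than $d/2$ and we have not shown that $\kappa_1=\kappa_2$, so our two bounds on $\dim\mathsf R(\theta)$ do not match.
\end{Rmk}

\end{document}
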